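# A short proof of the Iwasawa decomposition for basic Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be an involution of a basic simple Lie superalgebra, or of $\mathfrak{gl}(m|n)$, that preserves a nondegenerate invariant form. Let $\delta$ be the parity automorphism. Sherman proved that $\theta$ or $\delta\theta$ admits an Iwasawa decomposition, using the classification of generalized root systems. We give a short proof that uses no classification. Its key step is the identity relating the squared lengths of the four vertices of a rectangle.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. Throughout, $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is a finite-dimensional Lie superalgebra with an even, supersymmetric, nondegenerate invariant form $(\cdot,\cdot)$. It is either $\mathfrak{gl}(m|n)$ or *basic simple*. The latter means that $\mathfrak g$ is simple and $\mathfrak g_0$ is reductive. In both cases $\mathfrak g_0$ acts semisimply on $\mathfrak g$ [Sch, Ch. II, §2]. Subscripts $0,1$ denote parity, and $\delta$ acts on $\mathfrak g_i$ by $(-1)^i$.

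Let $\theta$ be an automorphism of $\mathfrak g$ that preserves the form and satisfies $\theta^2=1$. Write $\mathfrak k$ and $\mathfrak p$ for its $(+1)$- and $(-1)$-eigenspaces, and let $\mathfrak a$ be a maximal toral subspace of $\mathfrak p_0$. The nonzero weights of $\mathfrak a$ on $\mathfrak g$ are the *restricted roots*. Choose a real-valued homomorphism $\bar\phi$ on the group they generate that vanishes on none of them. Let $\mathfrak n$ and $\mathfrak n^-$ be the sums of the restricted root spaces with $\bar\phi>0$ and $\bar\phi<0$, respectively. We say that $\theta$ *admits an Iwasawa decomposition* if
$$\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n .$$
The same $\mathfrak a$ and $\mathfrak n$ serve for $\delta\theta$.

**Theorem 1.** *At least one of $\theta$ and $\delta\theta$ admits an Iwasawa decomposition. More precisely, $\theta$ admits one if and only if $\dim\mathfrak k_1\ge\dim\mathfrak p_1$. In that case $\mathfrak g=\mathfrak k+\mathfrak b$ for a Borel subalgebra $\mathfrak b\supseteq\mathfrak a\oplus\mathfrak n$.*

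### Previous work

Apart from the dimension criterion, which is an easy supplement, this is Sherman's theorem [Sh1, Theorem 1.3]. His proof has the following steps.

1. It invokes the structure theory and classification of generalized root systems [Se2, GS].
2. It goes through that list to show that independent $\theta$-fixed odd roots are linked by a $\theta$-fixed root.
3. It identifies the centralizer of $\mathfrak a$.
4. It determines the involutions of the resulting superalgebras that are trivial on the even part.
5. It treats $\mathfrak{psl}(2|2)$ separately, using the classification of involutions [Se1].

Later papers such as [Sh2, Sh3] quote the theorem. I know of no other proof of the full statement.

### What is new

The proof below needs none of these five steps. Its inputs are textbook facts about reductive Lie algebras, and $\mathfrak{psl}(2|2)$ is not a special case. Like Sherman, we study the centralizer of $\mathfrak a$, but we prove only the following property of it.

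**Theorem 2.** *Let $\theta$ be any automorphism of $\mathfrak g$ preserving the form and a Cartan subalgebra $\mathfrak h$ of $\mathfrak g_0$. Let $\mathfrak m$ be the sum of the $\mathfrak h$-weight spaces of $\mathfrak g$ whose weights are fixed by $\theta$. Then $\mathfrak m_1$ is not the orthogonal direct sum of two nonzero $\mathfrak m_0$-submodules.*

Section 2 recalls standard facts, with proofs to show that they conceal no classification. The new argument is in Sections 3 and 4. Section 5, which is not needed for Theorem 1, recovers Sherman's two auxiliary results [Sh1, Theorems 1.1 and 1.2] by the same method.

Two ingredients are borrowed. The ideal argument in (F5) is standard; a version appears in the discussion of interlacing pairs in [RSSS]. The final passage from the centralizer to the decomposition, and the dimension count, are as in the classical case [KR]; compare [A] and [Sh1, §5].

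## 2. Standard facts

Fix a Cartan subalgebra $\mathfrak h$ of $\mathfrak g_0$, with weight spaces $\mathfrak g^\rho$. A *root* is a nonzero weight. It is *even* if it occurs in $\mathfrak g_0$ and *odd* if it occurs in $\mathfrak g_1$.

The form pairs $\mathfrak g_i^\rho$ perfectly with $\mathfrak g_i^{-\rho}$, so it is nondegenerate on $\mathfrak h$. Define $h_\rho\in\mathfrak h$ by $(h_\rho,\cdot)=\rho$, and put
$$(\rho,\sigma)=(h_\rho,h_\sigma),\qquad N(\rho)=(\rho,\rho).$$
A root $\rho$ is *isotropic* if $N(\rho)=0$.

**(F1)** *If $x\in\mathfrak g_i^\rho$ and $x'\in\mathfrak g_i^{-\rho}$, then $[x,x']=(x,x')h_\rho$.*

Indeed, $[x,x']\in\mathfrak h$, and $(h,[x,x'])=\rho(h)(x,x')$ for $h\in\mathfrak h$.

**(F2)** *The even roots split into mutually orthogonal classes. On the $\mathbb Q$-span of each class, the form is a nonzero scalar multiple of a positive definite rational form. If $\lambda$ is an even root, then $2(\rho,\lambda)/N(\lambda)\in\mathbb Z$ for every root $\rho$.*

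The classes are the root systems of the simple ideals of $\mathfrak g_0$. These ideals are mutually orthogonal, and on each of them the form is a nonzero multiple of the Killing form. The integrality comes from the representation theory of $\mathfrak{sl}_2$.

**(F3)** *If $\alpha$ is a nonisotropic odd root, then $2\alpha$ is an even root. Hence $(\rho,\alpha)/N(\alpha)\in\mathbb Z$ for every root $\rho$.*

Take $x\in\mathfrak g_1^\alpha$ and $x'\in\mathfrak g_1^{-\alpha}$ with $(x,x')=1$. Then $[x',[x,x]]=2[h_\alpha,x]=2N(\alpha)x\ne0$, so $[x,x]\neq0$.

**(F4)** *Zero is not a weight of $\mathfrak g_1$.*

This is clear for $\mathfrak{gl}(m|n)$, so let $\mathfrak g$ be simple. The root system of $\mathfrak g_0$ is reduced, so by (F3) no even root is also odd. An odd $x$ of weight zero therefore commutes with $\mathfrak g_0$. Then $(\mathfrak g_0,[x,\mathfrak g_1])=([\mathfrak g_0,x],\mathfrak g_1)=0$. So $x$ is central, and $x=0$.

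**(F5)** *If $\dim\mathfrak g_1>2$, then $\operatorname{ad}h_\alpha\operatorname{ad}h_\beta\ne0$ for all odd roots $\alpha,\beta$.*

Put $B=[h_\beta,\mathfrak g]$. We must show that $h_\alpha$ does not commute with $B$.

Suppose $\mathfrak g$ is simple. We have $\mathfrak g=B\oplus\ker(\operatorname{ad}h_\beta)$, and the kernel normalizes $B$. So the subalgebra generated by $B\neq0$ is an ideal, hence all of $\mathfrak g$. But $h_\alpha$ is not central.

In $\mathfrak{gl}(m|n)$, take $\mathfrak h$ diagonal. Each of $h_\alpha,h_\beta$ is a nonzero multiple of some $E_{ii}+E_{jj}$, which is not scalar because $m+n\ge3$. A diagonal matrix commuting with $B$ has equal entries at any two positions where $h_\beta$ has different entries, so it is scalar.

## 3. The rectangle lemma

Let $\theta$ be as in Theorem 2. It acts on $\mathfrak h^*$ as an isometry that permutes the roots. For a nonisotropic root $\lambda$, define
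$$E_\lambda=\operatorname{span}_{\mathbb Q}\{\text{roots }\rho:\ N(\rho)/N(\lambda)\in\mathbb Q_{>0}\}.$$

**Lemma 3.**

(a) *The form $(\cdot,\cdot)/N(\lambda)$ is rational and positive definite on $E_\lambda$. Every nonisotropic root either lies in $E_\lambda$ or is orthogonal to it.*

(b) *If $\theta\lambda\ne\lambda$, then $E_\lambda$ contains every nonisotropic root $\rho$ such that $\theta$ fixes $\rho-\lambda$.*

*Proof.* By (F3), a nonisotropic root is an even root or half of one. So $E_\lambda$ is the sum of the $\mathbb Q$-spans of those classes in (F2) on which $N/N(\lambda)$ is positive rational. This gives (a).

For (b), the vector $v=\lambda-\theta\lambda=\rho-\theta\rho$ is a nonzero element of $E_\lambda$. Since $N(\theta\rho)=N(\rho)$, we have $2(\rho,v)=N(v)\ne0$. Now apply (a). ∎

**Lemma 4.** *Let $\alpha,\beta$ be $\theta$-fixed roots with $(\alpha,\beta)=0$. Let $x\in\mathfrak g_1^\alpha$ and $y\in\mathfrak g_1^\beta$ satisfy $[x,y]=0$. Then $[x,[y,\mathfrak g^\gamma]]=0$ whenever $\theta\gamma\ne\gamma$.*

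The case $\beta=\pm\alpha$ is allowed.

*Proof.* Suppose that $[x,[y,u]]=-[y,[x,u]]$ is nonzero for a homogeneous $u\in\mathfrak g^\gamma$. Then $u$, $[x,u]$, $[y,u]$ and $[x,[y,u]]$ are all nonzero. Their weights
$$\gamma,\qquad\gamma+\alpha,\qquad\gamma+\beta,\qquad\gamma+\alpha+\beta$$
are the vertices of a rectangle. None is fixed by $\theta$, so none is zero. Two opposite vertices $\lambda,\lambda'$ are even roots, and the other two, $\mu,\mu'$, are odd roots. Since $(\alpha,\beta)=0$,
$$N(\lambda)+N(\lambda')=N(\mu)+N(\mu').\tag{1}$$

Rescale the form so that $N(\lambda)=1$. By Lemma 3(b), every nonisotropic vertex lies in $E_\lambda$. In particular $\lambda'$ does, so the left side of (1) is positive. Hence one of $\mu,\mu'$ is nonisotropic and lies in $E_\lambda$. Thus $E_\lambda$ contains three vertices. It therefore contains the fourth, and also $\alpha$.

So $\alpha,\mu,\mu'$ are nonisotropic odd roots in the positive definite space $E_\lambda$. By (F3),
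$$\frac{(\alpha,\mu)}{N(\alpha)}\cdot\frac{(\alpha,\mu)}{N(\mu)}$$
is an integer. The roots $\alpha$ and $\mu$ are not proportional, because $\theta$ fixes only one of them. By Cauchy–Schwarz this integer lies in $[0,1)$, so $(\alpha,\mu)=0$. Likewise $(\alpha,\mu')=0$. But $\mu-\mu'=\pm\alpha\pm\beta$, so $N(\alpha)=0$, a contradiction. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** Suppose $\mathfrak m_1=M\oplus M'$ is such a decomposition. The form is nondegenerate on $\mathfrak m$, hence on $\mathfrak m_0$, $M$ and $M'$. In particular $M$ and $M'$ are symplectic, so $\dim\mathfrak g_1\ge4$. Since $(\mathfrak m_0,[M,M'])=([\mathfrak m_0,M],M')=0$, we have
$$[M,M']=0 .$$

Choose weight vectors $x_\pm\in M$ of weights $\pm\alpha$ and $y_\pm\in M'$ of weights $\pm\beta$, with $(x_+,x_-)=(y_+,y_-)=1$. By (F4), $\alpha$ and $\beta$ are roots. By (F1), $h_\alpha=[x_+,x_-]$ and $h_\beta=[y_+,y_-]$. In particular $h_\alpha$ commutes with $y_+$, so $(\alpha,\beta)=0$.

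Put $X_\pm=\operatorname{ad}x_\pm$ and $Y_\pm=\operatorname{ad}y_\pm$. Let $X$ be either of $X_\pm$, and let $Y$ be either of $Y_\pm$. The operator $XY=-YX$ kills $M$ and $M'$ because $[M,M']=0$. It kills $\mathfrak m_0$ because $Y\mathfrak m_0\subseteq M'$. It kills all the remaining weight spaces by Lemma 4. Hence $XY=0$, and
$$\operatorname{ad}h_\alpha\operatorname{ad}h_\beta=(X_+X_-+X_-X_+)(Y_+Y_-+Y_-Y_+)=0 .$$
This contradicts (F5). ∎

**Proof of Theorem 1.** Let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak g$; it is $\theta$-stable. We use the classical fact that $\mathfrak a$ is its own centralizer in $\mathfrak p_0$ ([KR]; [T, §26]). Thus $\mathfrak m_0=(\mathfrak m_0\cap\mathfrak k)\oplus\mathfrak a$.

Let $\mathfrak h\supseteq\mathfrak a$ be a Cartan subalgebra of $\mathfrak g_0$. Since $\mathfrak h\subseteq\mathfrak m_0$, we have $(1-\theta)\mathfrak h=\mathfrak a$. So $\mathfrak h$ is $\theta$-stable, and a weight is $\theta$-fixed exactly when it vanishes on $\mathfrak a$. Hence $\mathfrak m$ is the algebra of Theorem 2.

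The two summands of
$$\mathfrak m_1=(\mathfrak m_1\cap\mathfrak k)\oplus(\mathfrak m_1\cap\mathfrak p)$$
are orthogonal because $\theta$ preserves the form. They are $\mathfrak m_0$-submodules because $\mathfrak m_0\cap\mathfrak k$ preserves them and $\mathfrak a$ kills them. By Theorem 2, one of them is zero.

Now $\mathfrak g=\mathfrak n^-\oplus\mathfrak m\oplus\mathfrak n$, and $\theta$ interchanges $\mathfrak n^-$ and $\mathfrak n$. So $\mathfrak k=(\mathfrak m\cap\mathfrak k)\oplus\{u+\theta u:u\in\mathfrak n^-\}$, which gives
$$\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n\oplus(\mathfrak m_1\cap\mathfrak p).$$
Thus $\theta$ admits an Iwasawa decomposition exactly when $\mathfrak m_1\cap\mathfrak p=0$. Replacing $\theta$ by $\delta\theta$ interchanges the two summands of $\mathfrak m_1$. This proves the first assertion.

The trace of $\theta$ on $\mathfrak g_1$ equals its trace on $\mathfrak m_1$, so
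$$\dim\mathfrak k_1-\dim\mathfrak p_1=\dim(\mathfrak m_1\cap\mathfrak k)-\dim(\mathfrak m_1\cap\mathfrak p).$$
One of the two terms on the right is zero. This gives the dimension criterion.

Finally, choose a real-valued homomorphism $\psi$ on the root lattice that vanishes on no root. For small $\varepsilon>0$, the homomorphism $\phi(\rho)=\bar\phi(\rho|_{\mathfrak a})+\varepsilon\psi(\rho)$ vanishes on no root and is positive on the roots of $\mathfrak n$. The Borel subalgebra $\mathfrak b=\mathfrak h\oplus\bigoplus_{\phi(\rho)>0}\mathfrak g^\rho$ contains $\mathfrak a\oplus\mathfrak n$. So $\mathfrak k+\mathfrak b=\mathfrak g$ whenever $\theta$ admits an Iwasawa decomposition. ∎

## 5. Sherman's two auxiliary theorems

The proof of Theorem 1 is complete. We now show that Lemma 3 also yields the other two theorems in the introduction of [Sh1].

### 5.1. Fixed roots

A finite *generalized reflection root system* (GRRS) is a nonempty finite set $R=-R$ of nonzero vectors spanning a space with a symmetric bilinear form, subject to the following conditions [GS, Sh1].

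- No root is orthogonal to all of $R$.
- If $N(\rho)\ne0$, then for each root $\sigma$ the number $k=2(\sigma,\rho)/N(\rho)$ is an integer, and $r_\rho\sigma=\sigma-k\rho$ is a root.
- If $N(\rho)=0$, there is a bijection $r_\rho$ of $R$ that fixes the roots orthogonal to $\rho$ and sends every other root $\sigma$ to one of $\sigma\pm\rho$.

A root $\alpha$ of a GRRS is *odd* if it is isotropic or $2\alpha\in R$. Make any set of roots into a graph by joining distinct non-orthogonal roots. A GRRS is *irreducible* if its graph is connected.

For a GRRS, the next statement is [Sh1, Theorem 1.1].

**Theorem 5.** *Let $R$ be an irreducible GRRS or the set of roots of $\mathfrak g$. Let $S$ be the set of roots fixed by an isometry $\theta$ preserving $R$. Let $T$ be the union of the components of $S$ that contain an odd root. Then $T$ is empty, or equals $\{\pm\alpha\}$ with $\alpha$ isotropic, or is connected. In the last case, if $R$ is a GRRS, then $T$ is an irreducible GRRS in its span.*

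*Proof.* We use three properties of $R$.

**(i)** Lemma 3 holds. For nonisotropic $\rho$, the number $2(\sigma,\rho)/N(\rho)$ is an integer for every root $\sigma$, and it is even if $\rho$ is odd.

For $\mathfrak g$ this was shown above. In a GRRS the integrality follows from the axioms. The nonisotropic roots form an ordinary, possibly nonreduced, root system. Its irreducible components are classes as in (F2) [B, Ch. VI, §1], so the proof of Lemma 3 applies.

**(ii)** If $(\rho,\sigma)\ne0$, then one of $\rho\pm\sigma$ lies in $R\cup\{0\}$.

For $\mathfrak g$ this holds because $h_\sigma\in[\mathfrak g^\sigma,\mathfrak g^{-\sigma}]$ acts nontrivially on $\mathfrak g^\rho$. In a GRRS it follows from the axioms if one root is isotropic, and from [B, Ch. VI, §1.3] otherwise.

**(iii)** Orthogonal odd roots $\alpha\ne\pm\beta$ have a common neighbour in $R$.

For $\mathfrak g$ this is (F5). In a GRRS, take a shortest path $\alpha=\gamma_0,\gamma_1,\dots,\gamma_n=\beta$. If $n\ge3$, both vectors $\gamma_1\pm\gamma_2$ pair nontrivially with $\gamma_0$ and with $\gamma_3$. By (ii) one of them is a root, which shortens the path.

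**Claim.** *If $\alpha\ne\pm\beta$ are orthogonal odd roots in $S$, then every common neighbour $\gamma$ lies in $S$.*

Suppose $\theta\gamma\ne\gamma$.

*Case 1: $\gamma$ is isotropic.* By (ii), after changing the signs of $\alpha$ and $\beta$ if necessary, $\lambda=\gamma+\alpha$ and $\lambda'=\gamma+\beta$ are roots. They are nonzero because they are not fixed.

The number $N(\lambda)=2(\gamma,\alpha)+N(\alpha)$ is nonzero. This is clear if $N(\alpha)=0$, and otherwise it is an odd multiple of $N(\alpha)$ by (i). Likewise $N(\lambda')\ne0$.

By Lemma 3(b), $0\ne\alpha-\beta=\lambda-\lambda'\in E_\lambda$, so $N(\alpha)+N(\beta)\ne0$. Thus one of $\alpha,\beta$ is nonisotropic. It is not orthogonal to $\alpha-\beta$, so it lies in $E_\lambda$. Then $\gamma\in E_\lambda$, which is impossible for an isotropic root.

*Case 2: $\gamma$ is nonisotropic.* If $\alpha$ is isotropic, take a root $\gamma'=\gamma\pm\alpha$. Since $\alpha\notin E_\gamma$, also $\gamma'\notin E_\gamma$, so $\gamma'$ is isotropic by Lemma 3(b). It is a non-fixed common neighbour of $\alpha$ and $\beta$, contrary to Case 1. The same argument applies to $\beta$.

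So $\alpha$ and $\beta$ are nonisotropic, and they lie in $E_\gamma$ by Lemma 3(a). By (i),
$$\cos^2\angle(\gamma,\alpha)=\frac12\cdot\frac{2(\gamma,\alpha)}{N(\gamma)}\cdot\frac{(\gamma,\alpha)}{N(\alpha)}\ge\frac12,$$
and likewise for $\beta$. As $\alpha\perp\beta$, equality holds in Bessel's inequality. So $\gamma$ lies in the span of $\alpha$ and $\beta$, and is fixed. This contradiction proves the Claim.

By (iii) and the Claim, any two odd roots $\alpha\ne\pm\beta$ of $S$ lie in one component. The roots $\alpha$ and $-\alpha$ also lie in one component unless $\alpha$ is isolated in $S$. In that event $\alpha$ is isotropic and $T=\{\pm\alpha\}$. This proves the trichotomy.

Finally, let $R$ be a GRRS and let $T$ be nonempty and connected. Then $T=-T$, and every element of $T$ has a neighbour in $T$. If $\rho,\sigma\in T$ and $r_\rho\sigma\ne\sigma$, then $r_\rho\sigma\in\sigma+\mathbb Z\rho$ is fixed by $\theta$ and is not orthogonal to $\rho$. So $r_\rho T=T$, and $T$ is an irreducible GRRS. ∎

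### 5.2. The structure of the centralizer

The next statement is [Sh1, Theorem 1.2]. Because it names particular superalgebras, we use two standard facts from [K, Propositions 2.5.5 and 5.1.2], here and nowhere else.

- If $\mathfrak g\ne\mathfrak{psl}(2|2)$, its root spaces are one-dimensional.
- A basic simple Lie superalgebra has no outer derivations unless it is $\mathfrak{psl}(n|n)$. For $n\ge3$, the outer derivation algebra is spanned by $D=\operatorname{ad}\operatorname{diag}(I_n,0)$. For $n=2$, it is $\mathfrak{sl}_2$, with $D$ spanning a Cartan subalgebra.

**Theorem 6.** *Let $\mathfrak g\ne\mathfrak{psl}(2|2)$. Let $\theta$ be a semisimple automorphism preserving the form and $\mathfrak h$, and put $\mathfrak a=(1-\theta)\mathfrak h$. Then the centralizer of $\mathfrak a$ contains a direct product of ideals $\mathfrak a\times\tilde{\mathfrak l}\times\mathfrak l$ with abelian quotient. Here $\mathfrak l$ is a semisimple Lie algebra, and $\tilde{\mathfrak l}$ is zero, basic simple, or isomorphic to $\mathfrak{sl}(n|n)$ for some $n\ge1$.*

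*Proof.* The centralizer is the algebra $\mathfrak m$ of Theorem 2, and $\mathfrak m_0$ is reductive. Let $\tilde{\mathfrak l}$ be the ideal $\mathfrak m_1+[\mathfrak m_1,\mathfrak m_1]$. Let $\mathfrak l$ be the sum of the simple ideals of $\mathfrak m_0$ not contained in $\tilde{\mathfrak l}$.

The algebra $\mathfrak l$ is perfect and commutes with $[\mathfrak m_1,\mathfrak m_1]$, so it is orthogonal to it. Invariance of the form then gives $[\mathfrak l,\mathfrak m_1]=0$. The central ideal $\mathfrak a$ is orthogonal to $[\mathfrak m,\mathfrak m]=\tilde{\mathfrak l}+\mathfrak l$. Thus $\mathfrak a,\tilde{\mathfrak l},\mathfrak l$ are mutually orthogonal ideals, and the quotient by their sum is abelian. The form is nondegenerate on $\mathfrak l$, and on $\mathfrak a$ because $\theta$ is a semisimple isometry. So the sum is direct.

It remains to identify $\tilde{\mathfrak l}$. By (F1), $\tilde{\mathfrak h}=\mathfrak h\cap\tilde{\mathfrak l}$ is spanned by the $h_\alpha$ with $\alpha\in S$ odd. If $\mathfrak g^\rho\subseteq\tilde{\mathfrak l}$ for a root $\rho$, then $h_\rho\in\tilde{\mathfrak h}$, so $\tilde{\mathfrak l}$ contains the root spaces of all neighbours of $\rho$ in $S$. If this $\rho$ is even, then $\rho(h_\rho)\ne0$ shows that it has an odd neighbour in $S$. Hence
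$$\tilde{\mathfrak l}=\tilde{\mathfrak h}\oplus\bigoplus_{\rho\in T}\mathfrak g^\rho .$$
The first two cases of Theorem 5 give $0$ and $\mathfrak{sl}(1|1)$. In the third case no root of $T$ vanishes on $\tilde{\mathfrak h}$, and $\tilde{\mathfrak l}$ is perfect.

In that case, let $J$ be an ideal of $\tilde{\mathfrak l}$. If $J\subseteq\tilde{\mathfrak h}$, then $J$ is central. Otherwise $J$ contains a homogeneous $u\neq0$ of $\tilde{\mathfrak h}$-weight $\rho|_{\tilde{\mathfrak h}}$ for some $\rho\in T$. Choose $u'\in\tilde{\mathfrak l}$ of the same parity and opposite weight with $(u,u')=1$. Then $h=[u,u']\in J\cap\tilde{\mathfrak h}$ satisfies
$$\sigma(h)=([h_\sigma,u],u')=(\sigma,\rho)\qquad(\sigma\in T).$$
So $J$ contains $\mathfrak g^\sigma$ and $h_\sigma$ for each neighbour $\sigma$ of $\rho$ in $T$. By connectedness, $J=\tilde{\mathfrak l}$.

It follows that the centre $Z$ of $\tilde{\mathfrak l}$ lies in $\tilde{\mathfrak h}$ and is the radical of the form on $\tilde{\mathfrak l}$, and that $\mathfrak s=\tilde{\mathfrak l}/Z$ is basic simple. If $Z=0$ we are done, so assume $Z\ne0$.

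Suppose $d\in\mathfrak h$ acts on $\mathfrak s$ as some $e\in\tilde{\mathfrak l}$ does. Then $d-e$ is orthogonal to $[\tilde{\mathfrak l},\tilde{\mathfrak l}]=\tilde{\mathfrak l}$, so $(d,Z)=0$. Therefore $Z^*$ is a quotient of the image of $\mathfrak h$ in the outer derivation algebra of $\mathfrak s$. That image is toral. Hence $\mathfrak s\cong\mathfrak{psl}(n|n)$ and $\dim Z=1$, and up to an automorphism of $\mathfrak s$ the image is spanned by $D$.

Choose $d\in\mathfrak h$ with $(d,Z)\ne0$. The central extension $\tilde{\mathfrak l}\to\mathfrak s$ has cocycle $(d,[u,w])=([d,u],w)$. Up to a nonzero scalar and a coboundary, this is $(Du,w)$. The same computation inside $\mathfrak{gl}(n|n)$ shows that this cocycle defines $\mathfrak{sl}(n|n)$. ∎

## References

[A] A. Alldridge, *The Harish-Chandra isomorphism for reductive symmetric superpairs*, Transform. Groups 17 (2012); arXiv:1004.0732.

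[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

[GS] M. Gorelik and A. Shaviv, *Generalized reflection root systems*, J. Algebra 491 (2017); arXiv:1507.08819.

[K] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[KR] B. Kostant and S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971), 753–809.

[RSSS] S. Reif, S. Sahi, V. Serganova and A. Sherman, *The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions*, arXiv:2606.11407.

[Sch] M. Scheunert, *The Theory of Lie Superalgebras*, Lecture Notes in Math. 716, Springer, 1979.

[Se1] V. Serganova, *Classification of real simple Lie superalgebras and symmetric superspaces*, Funct. Anal. Appl. 17 (1983), 200–207.

[Se2] V. Serganova, *On generalizations of root systems*, Comm. Algebra 24 (1996), 4281–4299.

[Sh1] A. Sherman, *Iwasawa decomposition for Lie superalgebras*, J. Lie Theory 32 (2022), 973–996; arXiv:2004.03095.

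[Sh2] A. Sherman, *Ghost distributions on supersymmetric spaces II: basic classical superalgebras*, Int. Math. Res. Not. 2024, no. 5, 3706–3747.

[Sh3] A. Sherman, *On the Cartan–Helgason theorem for supersymmetric pairs*, Int. Math. Res. Not. 2025, no. 13; arXiv:2403.19145.

[T] D. A. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.
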